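\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xspace,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{hypo}[thm]{Hypothesis}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\IMPL}{\mathrm{IMPL}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Imp}{\textsc{Implications}\xspace}
\newcommand{\WImp}{\textsc{Weighted DAG Implications}\xspace}
\newcommand{\Grid}{\textsc{Grid CSP}\xspace}

\title{Finding Small Satisfying Assignments in the Square-Root Regime:\\
Nearly Tight Bounds for Boolean Constraint Satisfaction}
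\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family of Boolean constraints, how fast can one find a satisfying assignment in which exactly $k$ of the $n$ variables are true? K\"unnemann and Marx (CCC 2020) classified the exponent $g(k)$ of the best running time $f(k)n^{g(k)}$, with one gap. For families that represent implication but not NAND, they placed $g(k)$ between $\Omega(k^{1/3})$ and $4\sqrt k$. We close this gap up to a factor $k^{o(1)}$. For every such family:
\begin{enumerate}
\item time $2^{\poly(k)}n^{O(k^{1/2-\eps})}$ is impossible for all $\eps>0$, unless the Satisfiability Hypothesis of Stearns and Hunt fails;
\item for arbitrary computable $f$, time $f(k)n^{O(k^{1/2-\eps})}$ is possible for some $\eps>0$ \emph{if and only if} binary CSPs with $m$ constraints and domain size $n$ can be solved in time $f'(m)n^{O(m^{1-\delta})}$ for some computable $f'$ and $\delta>0$; and
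\item time $2^{O(k^3)}n^{1.26\sqrt k+O(1)}$ suffices.
\end{enumerate}
None of this relies on the Exponential Time Hypothesis or on the clique and hyperclique conjectures. The main technical step is a way to force a closed set in a digraph to choose one value for each variable of a sparse CSP. It combines tensor products of multiplicity codes with a Poincar\'e inequality on the grid.
\end{abstract}

\section{Introduction}

A solution of size $k$ among $n$ objects can usually be found in time $n^{k+O(1)}$ by trying all candidates. For some problems the exponent can be made constant, and for others it seems to grow almost linearly with $k$. Boolean constraint satisfaction with a prescribed number of true variables contains problems of both kinds, such as vertex cover and independent set. K\"unnemann and Marx~\cite{KM} discovered that it also contains a third kind, whose exponent is unbounded but at most $O(\sqrt k)$.

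The basic example is \Imp: given a digraph, find a set of exactly $k$ vertices that no arc leaves. Equivalently, this is \textsc{SubsetSum} with target $k$ and precedence constraints. The algorithm of~\cite{KM} has exponent $4\sqrt k$, while their reduction from clique detection gives a lower bound of order $k^{1/3}$. They name this gap as their main open problem. It reappears in the recent classification of sparse instances by Fritsch, K\"unnemann, Redzic and Stie\ss~\cite{FKRS}, as the only case among binary constraints that is not tight.

We show that the right power of $k$ is $1/2$, and we identify the assumption that is necessary and sufficient for this conclusion.

\subsection{Our Results}

We use the terminology of~\cite{KM}.

\begin{problem}
Fix a finite family $\cF$ of Boolean functions. An instance of $\SAT(\cF)$ consists of an integer $k$ and a conjunction of constraints, each applying a member of $\cF$ to some of the variables $x_1,\dots,x_n$. The question is whether some satisfying assignment has exactly $k$ ones.
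\end{problem}

\begin{defn}
The family $\cF$ \emph{represents} a Boolean function $g$ if $g$ arises from a member of $\cF$ by substituting, for each argument, a constant or an argument of $g$. Otherwise $\cF$ \emph{avoids} $g$.
\end{defn}

The two functions that matter here are $\IMPL(x,y)=\overline x\vee y$ and $\NAND_2(x,y)=\overline{x\wedge y}$. Our lower bounds assume the Satisfiability Hypothesis (SH), which says that CNF formulas of length $N$ cannot be decided in time $O(2^{N^{1-\eps}})$ for any $\eps>0$.

\begin{thm}\label{thm:main}
Let $\cF$ be a finite constraint family.
\begin{enumerate}
\item \textbf{\textup{[FPT regime]}} If $\cF$ avoids $\IMPL$ and $\NAND_2$, then $\SAT(\cF)$ is fixed-parameter tractable.
\item \textbf{\textup{[Square-root regime]}} If $\cF$ represents $\IMPL$ and avoids $\NAND_2$, then $\SAT(\cF)$ has an algorithm with running time $2^{O(k^3)}n^{1.26\sqrt k+O(1)}$. Under SH, it has none with running time $2^{\poly(k)}n^{O(k^{1/2-\eps})}$, for any $\eps>0$.
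\item \textbf{\textup{[Near-linear regime]}} If $\cF$ represents $\NAND_2$, then exhaustive search takes time $n^{k+O(1)}$. Under SH, no algorithm has running time $2^{\poly(k)}n^{O(k^{1-\eps})}$, for any $\eps>0$.
\end{enumerate}
\end{thm}

Thus, under SH and up to a factor $k^{o(1)}$, the only possible exponents are $1$, $\sqrt k$ and $k$. Both bounds in Part~2 are new. Part~1 is due to Marx~\cite{Marx05}, and Part~3 is a routine adaptation of known reductions. We include these two parts to complete the picture.

The choice of SH reflects recent events. The lower bounds of~\cite{KM} assume the clique and hyperclique conjectures or, in a coarser form, the Exponential Time Hypothesis (ETH). In 2026, refutations of the hyperclique conjecture~\cite{ALPPW,CIMY,Fischer} and of ETH were announced, as was a faster clique algorithm; see~\cite{MIT} for the latter two. SH is consistent with these algorithms, and~\cite{MIT} proposes it as the successor of ETH. Under SH, the reduction of~\cite{KM} excludes the exponent $k^{1/3-\eps}$, whereas ours excludes $k^{1/2-\eps}$.

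\paragraph{An equivalence.}
The lower bounds in Theorem~\ref{thm:main} restrict the factor depending on $k$ to $2^{\poly(k)}$, a class that contains the algorithms of~\cite{KM} and ours. For arbitrary computable factors we have the following unconditional statement.

\begin{thm}\label{thm:equiv}
Let $\cF$ be a finite family that represents $\IMPL$ and avoids $\NAND_2$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For some $\eps>0$ and computable $f$, $\SAT(\cF)$ can be solved in time $f(k)n^{O(k^{1/2-\eps})}$.
\item For some $\delta>0$ and computable $f'$, binary CSPs with $m$ constraints and domain size $n$ can be solved in time $f'(m)n^{O(m^{1-\delta})}$.
\end{enumerate}
\end{thm}

The reduction behind (a)$\Rightarrow$(b) loses only a factor $2^{O(\sqrt{\log m\log\log m})}$ in the parameter and in the exponent (Corollary~\ref{cor:quant}). In the other direction, Theorem~\ref{thm:sparse} shows that an $n^{\Omega(\sqrt k)}$ lower bound for \Imp would imply an $n^{\Omega(m)}$ lower bound for binary CSP. Such a bound was a well-known open problem even under ETH~\cite{Marx10}.

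\paragraph{Examples.}
Part~2 of Theorem~\ref{thm:main} covers precedence-constrained \textsc{SubsetSum} and every finite family of dual-Horn constraints that represents implication, for instance $\{x\Rightarrow(y\vee z)\}$. For these problems, \cite{KM} asks for the value $\alpha\in[1/3,1/2]$ that governs the exponent $k^\alpha$. Under SH, the answer is $\alpha=1/2$.

\subsection{Technical Overview}

\textbf{Lower bound.}
We start from the two-level gadget of~\cite{Marx05,KM}. Given a hypergraph, make each vertex an item of weight $M+1$, and make each hyperedge an item of weight $1$ that implies its vertices. A closed set of weight $k=t(M+1)+M$ then yields $M$ hyperedges on at most $t$ vertices. For cliques, $M\approx t^2$ and $k\approx t^3$, which explains the cube root. To reach $\sqrt k$ we need $M\approx t$, so we should encode a \emph{sparse} CSP. The vertices would be pairs (variable, value), and the hyperedges would be the allowed tuples of the constraints.

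The obstacle is that a closed set need not choose one value per variable. It may take many values for a few variables, collect many tuples of a few constraints, and ignore the rest. Enforcing one value per variable through distinct weights would make $k$ far too large.

We instead make such choices unprofitable. First we route the CSP into a grid of dimension $s$, with one constraint on each axis-parallel line. Then we encode the assignment by a tensor code on a somewhat larger grid $[\ell]^s$. The code on a single line has the property that any small set of codewords is projected almost injectively onto almost every cell. So choosing $a$ tuples on a line costs nearly $a$ values in most of its cells, and the number of chosen values is nearly constant along lines. A Poincar\'e inequality makes it nearly constant on the whole grid. The resulting error is bounded by a fraction of itself, and is therefore zero. Here $t=\ell^s$ and $M=s\ell^{s-1}$. For fixed $s$ we obtain hardness for the exponent $k^{(s-1)/(2s-1)}$ up to lower-order factors, and this power tends to $1/2$.

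\textbf{Algorithms.}
As in~\cite{KM}, we branch on heavy vertices and on vertices of rare weight. Our additional observation is that a single frequent sink weight $d$ reduces the problem to hitting a residue modulo $d$. A minimal closed set with the right residue has fewer than $d$ sources, which can be found by clique detection. To prove (b)$\Rightarrow$(a) in Theorem~\ref{thm:equiv}, we must also ensure that these sources have few descendants. If many disjoint sets of descendants are large, then the Erd\H os--Graham bound on the Frobenius number makes the instance easy.

\subsection{Related work}

The parameterized dichotomy for $\SAT(\cF)$ is from~\cite{Marx05}, and was extended to larger domains in~\cite{BM}. We use the results of~\cite{KM} to pass between \Imp and general families. The idea of applying the Frobenius coin problem to \Imp is also theirs. We do not address their finer distinction between $\NAND_2$ and $\NAND_3$.

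Embedding a sparse CSP into a fixed, well-connected graph goes back to Marx~\cite{Marx10}; see~\cite{KMPS,CDNW} for simpler proofs. Our routing step is the classical construction of Bene\v s~\cite{Benes}, which is also the basis of~\cite{CDNW}.

The ingredients of our code are known as well. Multiplicity codes yield subspace designs (Guruswami and Kopparty~\cite{GK}) and lossless expanders (Kalev and Ta-Shma~\cite{KT}). Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ} combined subspace designs with the discrete Brascamp--Lieb inequality~\cite{CDKSY} to prove list-recovery bounds. We follow their approach, and include proofs of the statements we need. What we add is the exact rigidity of the resulting tensor code (Lemma~\ref{lem:rigid}) and its use in a reduction.

\subsection{Open Problems}

Can the loss in Corollary~\ref{cor:quant} be made polylogarithmic? It stems from the rate of the tensor code and from the length of its lines, so a different family of codes might do better. It would also be interesting to know whether our technique helps to determine the exponents for CSPs over larger domains~\cite{BM}.

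\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. Logarithms and entropies are to base $2$. Constants in running times for $\SAT(\cF)$ may depend on $\cF$.

A vertex set of a digraph is \emph{closed} if no arc leaves it. We write $D(X)$ for the set of vertices reachable from $X$, including $X$ itself, and $D(v)=D(\{v\})$ for the \emph{descendants} of $v$. A \emph{sink} is a vertex without outgoing arcs. The problem $\Imp=\SAT(\{\IMPL\})$ asks for a closed set of size $k$.

In \WImp, we are given an acyclic digraph with positive integer vertex weights $w$, and a \emph{solution} is a closed set of total weight $k$. Contracting strong components reduces \Imp to this problem. Replacing each vertex of weight $a>1$ by a directed cycle of length $a$ gives the reverse reduction. Neither changes $k$.

A \emph{binary CSP} with domain size $n\ge2$ has variables ranging over $[n]$ and $m$ constraints. Each constraint consists of two variables, possibly equal, and a table of allowed pairs of values.

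We use the following two results. The numbering in the first refers to the arXiv version of~\cite{KM}.

\begin{thm}[{\cite[Theorem 4.1; Lemma 6.5 and the proof of Theorem 6.6]{KM}}]\label{thm:KM}
Let $\cF$ be a finite constraint family.
\begin{enumerate}[label=(\alph*)]
\item If $\cF$ avoids $\NAND_2$ and \Imp can be solved in time $T(n,k)$, with $T$ nondecreasing, then $\SAT(\cF)$ can be solved in time $2^{O(k^3)}(T(n,k)+n^{O(1)})\log n$.
\item If $\cF$ represents $g\in\{\IMPL,\NAND_2\}$, then $\SAT(\{g\})$ reduces in polynomial time to $\SAT(\cF)$ with $n+O(k)$ variables and parameter $k+O(1)$.
\end{enumerate}
\end{thm}

\begin{thm}[Erd\H os and Graham~\cite{EG}]\label{thm:EG}
Let $0<a_1<\dots<a_r$ be integers with $r\ge2$ and greatest common divisor $1$. Every integer larger than $2a_{r-1}\lfloor a_r/r\rfloor-a_r$ is a nonnegative integer combination of $a_1,\dots,a_r$.
\end{thm}

\subsection{Hardness Assumptions}

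\begin{hypo}[Satisfiability Hypothesis~\cite{SH}]
There is no $\eps>0$ such that satisfiability of CNF formulas of length $N$ can be decided in time $O(2^{N^{1-\eps}})$.
\end{hypo}

A CNF formula can be converted to 3-CNF with linear blowup. Hence, to refute SH, it suffices to decide 3-CNF formulas with $N$ clauses in time $2^{O(N^{1-\eps})}$ for some $\eps>0$. SH is also equivalent to the analogous statement in terms of the number of variables~\cite{MIT}.

\section{Algorithm for \Imp}\label{sec:algo}

Throughout this section and the next, $(G,w,k)$ is an instance of \WImp with $n$ vertices. Our algorithms are recursive. Every call returns YES if $k=0$, and otherwise first deletes all vertices $v$ with $w(D(v))>k$.

To \emph{branch on} a vertex set $Y$ means the following. For each $y\in Y$, we solve the instance $G-D(y)$ with parameter $k-w(D(y))$ recursively. If one of these calls succeeds, we return YES. Otherwise, we delete every vertex that has a descendant in $Y$, and continue. This is correct, since the call for $y$ succeeds exactly if some solution contains $y$. The surviving vertices form a closed set, so their descendants do not change.

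\begin{defn}
For an integer $d\ge1$, a \emph{$d$-seed} is a vertex set $X$ with $|X|<d$, $w(D(X))\le k$ and $w(D(X))\equiv k\pmod d$.
\end{defn}

\begin{lem}\label{lem:seed}
If there is a solution, then there is a $d$-seed for every $d\ge1$.
\end{lem}
\begin{proof}
Take an inclusion-minimal closed set $S$ with $w(S)\le k$ and $w(S)\equiv k\pmod d$. Let $X$ consist of the vertices of $S$ with no in-neighbor in $S$. As $G$ is acyclic, $S=D(X)$. Suppose that $|X|\ge d$. Then two of the prefix sums of the weights in $X$ agree modulo $d$, so a nonempty subset of $X$ has weight divisible by $d$. Removing it from $S$ leaves a closed set, which contradicts minimality.
\end{proof}

\begin{lem}\label{lem:fill}
Let $A$ be a set of positive integers. Suppose that $G$ has $k$ pairwise disjoint closed sets, each of which has a closed subset of weight $a$ for every $a\in A$. If $S$ is closed and $k-w(S)$ is a nonnegative integer combination of $A$, then there is a solution.
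\end{lem}
\begin{proof}
At most $|S|\le w(S)$ of the $k$ sets meet $S$, so at least $k-w(S)$ are disjoint from it. Write $k-w(S)$ as a sum of at most $k-w(S)$ elements of $A$. Realize each term inside a different one of these sets, and take the union with $S$.
\end{proof}

In particular, taking $A=\{d\}$, we obtain:
\begin{equation}\label{eq:crit}
\text{If at least $k$ sinks have weight $d$, then a solution exists if and only if a $d$-seed exists.}
\end{equation}
Seeds can be found by color coding.

\begin{lem}\label{lem:cc}
Let $d\le k$, and suppose that $|D(v)|<r$ for all $v$. In time $2^{O(k^2)}n^{O(1)}$ we can list binary CSPs with domain size $n$, each with fewer than $d$ variables and at most $dr$ constraints, such that one of them is satisfiable if and only if a $d$-seed exists.
\end{lem}
\begin{proof}
By~\cite{AYZ}, we can compute $2^{O(k)}\log n$ colorings $\chi\colon V(G)\to[k]$ such that every set of at most $k$ vertices is colored injectively by one of them. We enumerate
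\begin{itemize}[nosep]
\item such a coloring $\chi$ and a number $0\le j<d$,
\item sets $B_1,\dots,B_j\subseteq[k]$ of size less than $r$, with union $B$, and
\item a map $w'\colon B\to[k]$ whose sum is at most $k$ and congruent to $k$ modulo $d$.
\end{itemize}
For each choice we form a CSP with variables $x_1,\dots,x_j$ ranging over $V(G)$. A unary constraint on $x_i$ requires that $\chi$ maps $D(x_i)$ bijectively onto $B_i$, and that $w(v)=w'(\chi(v))$ for all $v\in D(x_i)$. For each color $c\in B$, list the indices $i$ with $c\in B_i$. For any two consecutive indices $i,i'$ in this list, require that $D(x_i)$ and $D(x_{i'})$ share a vertex of color $c$. In total there are at most $j+j(r-1)\le dr$ constraints.

In a satisfying assignment, $D(\{x_1,\dots,x_j\})$ has exactly one vertex of each color $c\in B$, of weight $w'(c)$, and no other vertices. So $\{x_1,\dots,x_j\}$ is a $d$-seed. Conversely, a $d$-seed $X$ satisfies one of the CSPs built from a coloring that is injective on $D(X)$.
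\end{proof}

\begin{thm}\label{thm:algo}
Let $0<\gamma\le1$ be rational and let $f$ be nondecreasing. If $t$-Clique on $N$ vertices can be solved in time $f(t)N^{\gamma t+O(1)}$, then \Imp can be solved in time $2^{O(k^2)}f(k)\,n^{\sqrt{2\gamma k}+O(1)}$.
\end{thm}
\begin{proof}
The algorithm has two steps.

\emph{Step 1:} Branch on the set of all sinks whose weight is shared by fewer than $k$ sinks. There are at most $k^2$ of them. The other sinks survive and no new sinks arise, so afterwards every sink weight occurs at least $k$ times. If $G$ is now empty, return NO. Otherwise let $d$ be the smallest weight of a sink.

\emph{Step 2:} If $d>\sqrt{2k/\gamma}$, branch on the set of all sinks, and return NO if no call succeeds. Otherwise, decide whether there is a $d$-seed, using Lemma~\ref{lem:cc} with $r=k+1$. Each resulting CSP with $j<d$ variables is a $j$-Clique instance on at most $jn$ vertices.

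Correctness follows from~\eqref{eq:crit} and the fact that every nonempty closed set contains a sink. As $\gamma d\le\sqrt{2\gamma k}$ whenever we search for a seed, a call takes time $2^{O(k^2)}f(k)n^{\sqrt{2\gamma k}+O(1)}$ apart from recursion.

Call the recursive calls of Step~2 \emph{heavy}. Since
\begin{equation}\label{eq:sqrt}
\sqrt{k-x}\le\sqrt k-\frac{x}{2\sqrt k}\qquad(0\le x\le k),
\end{equation}
a heavy call lowers the quantity $\sqrt{2\gamma k}$ by at least $1$. The recursion has depth at most $k$. Hence at most $k^{O(k)}n^i$ calls are reached through exactly $i$ heavy calls, and each of them spends time $2^{O(k^2)}f(k)n^{\sqrt{2\gamma k}-i+O(1)}$. Summing over $i\le k$ gives the bound.
\end{proof}

The clique algorithm of Ne\v set\v ril and Poljak~\cite{NP}, with matrix multiplication exponent $\omega<2.373$, allows $\gamma=0.793$. Then $\sqrt{2\gamma}<1.26$, and Theorem~\ref{thm:KM}(a) yields the algorithm in Part~2 of Theorem~\ref{thm:main}. Any smaller $\gamma$ improves the constant further.

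\section{Algorithms for $\NAND_2$-avoiding $\cF$: Reduction to Sparse CSP}

The CSPs in the previous section have $O(\sqrt k)$ variables, but possibly many more constraints. We now show that they can be made sparse.

\begin{thm}\label{thm:sparse}
Suppose that binary CSPs can be solved in time $f(m)n^{\sigma(m)}$, with $f$ and $\sigma$ nondecreasing. Given an integer $\theta\ge1$, we can solve \Imp in time
\[
2^{O(k^2)}f(m)\,n^{2\sqrt k/\theta+\sigma(m)+O(1)},\qquad\text{where } m=\lceil3\theta^3\sqrt k\,\rceil .
\]
\end{thm}
\begin{proof}
We keep $\theta$ and $r=3\theta^2$ fixed throughout the recursion. In a call with parameter $k$, let $L=\theta\sqrt k$. Note that $L^2/r=k/3$.

\emph{Step 1:} Branch on the vertices $v$ with $w(D(v))>L$. Afterwards, $w(D(v))\le L$ for all $v$.

\emph{Step 2:} Greedily find a maximal collection $\mathcal D$ of pairwise disjoint sets $D(v)$ of size at least $r$. If $|\mathcal D|\ge k2^k$, solve the instance by Claim~\ref{cl:large} below. Otherwise branch on the union of $\mathcal D$, which has at most $k^22^k$ vertices. By maximality, all surviving vertices satisfy $|D(v)|<r$.

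\emph{Step 3:} Perform Step~1 of Theorem~\ref{thm:algo}. Unless it decides the instance, it gives a weight $d\le\min\{L,k\}$ shared by at least $k$ sinks. Decide the instance by~\eqref{eq:crit} and Lemma~\ref{lem:cc}. The CSPs have at most $Lr=3\theta^3\sqrt k$ constraints.

\begin{claim}\label{cl:large}
If $|\mathcal D|\ge k2^k$, the instance can be solved in time $2^{O(k)}n^{\sqrt k/\theta+O(1)}$.
\end{claim}
\begin{proof}
Order each member of $\mathcal D$ so that every vertex comes after its out-neighbors. Every prefix is then closed, and the weights of the first $r$ nonempty prefixes form an $r$-element subset of $[k]$. At least $k$ members give the same subset $A$. Let $d=\gcd(A)$. Since $\max A\le L$, we have $d\le L/r\le\sqrt k/\theta$.

We show that there is a solution if and only if there is a $d$-seed, which we can test by exhaustive search. One direction is Lemma~\ref{lem:seed}. For the other, let $X$ be a $d$-seed. Then $w(D(X))\le dL\le L^2/r=k/3$. So $k-w(D(X))$ is a multiple of $d$ and is at least $2k/3=2L^2/r$. By Theorem~\ref{thm:EG}, applied to $A/d$, it is a nonnegative integer combination of $A$. Lemma~\ref{lem:fill} gives a solution.
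\end{proof}

It remains to bound the running time. Each call makes at most $n$ recursive calls in Step~1, and $2^{O(k)}$ in the other steps. By~\eqref{eq:sqrt}, a call from Step~1 lowers $2\sqrt k/\theta$ by at least $1$. At most $2^{O(k^2)}n^i$ calls are reached through exactly $i$ calls from Step~1. Each of them spends time at most $2^{O(k^2)}f(m)n^{2\sqrt k/\theta-i+\sigma(m)+O(1)}$ apart from recursion. Summing over $i\le k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (b)$\Rightarrow$(a)]
We may assume that $\delta<1$ is rational and that $f'$ is nondecreasing. Apply Theorem~\ref{thm:sparse} with $\theta=\lceil k^{\delta/8}\rceil$. Then $m=O(k^{1/2+3\delta/8})$, so both $\sqrt k/\theta$ and $m^{1-\delta}$ are $O(k^{1/2-\delta/8})$. Theorem~\ref{thm:KM}(a) transfers the algorithm to $\SAT(\cF)$.
\end{proof}

Similarly, if $\sigma(m)=\delta m+O(1)$ with $0<\delta\le1$, then $\theta=\lceil\delta^{-1/4}\rceil$ gives the exponent $O(\delta^{1/4})\sqrt k+O(1)$. This justifies the remark after Theorem~\ref{thm:equiv}.

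\section{Hardness Results}

We first reduce binary CSP to \Imp, and then derive the lower bounds for general families. One lemma about codes is postponed to Section~\ref{sec:code}.

\subsection{Hardness for \Imp}

\begin{thm}\label{thm:red}
Let $s,b\ge2$ be integers and let $\ell=32s^2b\lceil\log(sb)\rceil$. A binary CSP with $m\ge1$ constraints and domain size $n$ can be transformed into an equivalent instance of \Imp with parameter $k\le\ell^{2s}$. The running time, and hence the size of the output, is at most
\[
2^{\ell^{O(s^2)}}\,n^{O(sb\lceil m/b^s\rceil)},
\]
where the hidden constants are absolute.
\end{thm}

We refer to the elements of a grid as \emph{cells}. A \emph{line in direction $j$} is obtained by fixing all coordinates except the $j$th, and its cells are ordered by that coordinate. The reduction passes through the following problem.

\begin{problem}[\Grid]
Given a label set $\Lambda$ and a relation $R_\lambda\subseteq\Lambda^b$ for each line $\lambda$ of $[b]^s$, decide whether some $y\colon[b]^s\to\Lambda$ satisfies $y|_\lambda\in R_\lambda$ for all $\lambda$.
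\end{problem}

\begin{lem}\label{lem:route}
Let $q=\lceil m/b^s\rceil$. A binary CSP with $m$ constraints and domain size $n$ can be transformed into an equivalent \Grid on $[b]^s$ with $|\Lambda|\le n^{5sq}$, in time polynomial in $b^sn^{sqb}$.
\end{lem}
\begin{proof}
We recall the routing argument of~\cite{Benes}: every permutation $\tau$ of a product $B_1\times\dots\times B_t$ of finite sets can be carried out in $2t-1$ rounds, where the rounds are permutations that change only coordinate $t,t-1,\dots,1,\dots,t-1,t$, respectively. This is trivial for $t=1$. For $t>1$, let $x'$ denote $x$ without its last coordinate. Form a bipartite multigraph with an edge from $x'$ to $\tau(x)'$ for every $x$. It is $|B_t|$-regular, so by K\H onig's theorem it has a proper edge coloring $\chi$ with color set $B_t$. The first round moves $x$ to $(x',\chi(x))$. By induction, applied to each value of the last coordinate, $2t-3$ further rounds move it to $(\tau(x)',\chi(x))$. The last round moves it to $\tau(x)$.

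Now call the elements of $[b]^s\times[2q]$ \emph{slots}, so that each cell has $2q$ slots. Give each constraint two slots of a common cell, one for each of its arguments. Let $\tau$ permute the slots of each variable cyclically and fix the unused slots. Write $\tau=\tau_{2s+1}\circ\dots\circ\tau_1$ as above.

Each slot $x$ stores values $\rho_0(x),\dots,\rho_{2s}(x)\in[n]$, and we put $\rho_{2s+1}=\rho_0$. The label of a cell lists the values stored in its slots, so $|\Lambda|=n^{2q(2s+1)}\le n^{5sq}$. We require that each constraint is satisfied by the $\rho_0$-values of its two slots, and that
\[
\rho_i(\tau_i(x))=\rho_{i-1}(x)\qquad\text{for all slots $x$ and all } i\in[2s+1].
\]
Each requirement concerns the cells of a single line $\lambda$, and we include it in $R_\lambda$. Given $\rho_0$, the displayed equations can be satisfied exactly if $\rho_0\circ\tau=\rho_0$. This says that all slots of each variable hold the same value.
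\end{proof}

\paragraph{Encoding the grid.}
Let $M=s\ell^{s-1}$ be the number of lines of the larger grid $[\ell]^s$. Let $h=2M$, and let $p$ be a prime with $bh\le p\le2bh$. Note that $\ell\le M<p$. We view a word of $(\F_p^h)^\ell$ as a sequence of $\ell$ \emph{blocks}.

\begin{lem}\label{lem:code}
In time $\poly(p)$ we can compute a linear map $\mathrm{Enc}\colon(\F_p^h)^b\to(\F_p^h)^\ell$, with image $C$, that has the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:sys} The first $b$ blocks of $\mathrm{Enc}(x)$ are equal to $x$.
\item\label{c:exp} Let $t\ge1$ and $A\subseteq C^t$ with $1\le|A|\le M$. Let $\pi_i$ map a $t$-tuple of codewords to the $t$-tuple of their $i$th blocks. Then
\[
\sum_{i=1}^{\ell}\bigl(|A|-|\pi_i(A)|\bigr)\le b\,|A|\log|A| .
\]
\end{enumerate}
\end{lem}

Consider a \Grid with label set $\Lambda$. Let $\Sigma$ be the set of arrays over $\F_p$ indexed by $[h]^s\times[\nu]$, where $\nu\ge1$ is least with $|\Sigma|\ge|\Lambda|$. Then $|\Sigma|\le p^{h^s}|\Lambda|$, and we identify $\Lambda$ with a subset of $\Sigma$.

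Let $j\in[s]$ and $c\in\Sigma^\ell$. Fixing all array indices other than the $j$th turns $c$ into a word of $(\F_p^h)^\ell$. Let $C_j$ consist of those $c$ for which all these words belong to $C$. Thus $C_j$ is a copy of $C^t$ with $t=h^{s-1}\nu$, in which $\pi_i$ returns the $i$th symbol of $c$. In particular, $|C_j|=|\Sigma|^b$.

For a line $\lambda$ of $[\ell]^s$ in direction $j$, we define $C_\lambda\subseteq C_j$ as follows. If $\lambda$ misses $[b]^s$, then $C_\lambda=C_j$. Otherwise, the first $b$ cells of $\lambda$ form a line $\lambda'$ of $[b]^s$, and $C_\lambda$ consists of the words of $C_j$ whose first $b$ symbols form a tuple of $R_{\lambda'}$.

\begin{lem}\label{lem:tensor}
The \Grid is satisfiable if and only if some $x\colon[\ell]^s\to\Sigma$ has $x|_\lambda\in C_\lambda$ for every line $\lambda$.
\end{lem}
\begin{proof}
The restriction of such an $x$ to $[b]^s$ satisfies the \Grid. Conversely, view a satisfying labeling $y$ as an element of $(\F_p^{[b]\times[h]})^{\otimes s}\otimes\F_p^\nu$. Apply $\mathrm{Enc}$ in each of the first $s$ factors to obtain $x\colon[\ell]^s\to\Sigma$. By~\ref{c:sys}, $x$ extends $y$. The $s$ applications commute, so any given direction $j$ may be encoded last. Hence $x|_\lambda\in C_j$ for each line $\lambda$ in direction $j$, and so $x|_\lambda\in C_\lambda$.
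\end{proof}

The next lemma is the core of the reduction. Suppose that we may distribute $M$ codewords over the lines and $\ell^s$ symbols over the cells in any way we like. It shows that the uniform distribution is the only consistent one. For a word $c$ on a line $\lambda$ and a cell $z\in\lambda$, we write $c_z$ for the symbol at $z$.

\begin{lem}[Rigidity]\label{lem:rigid}
Let sets $A_\lambda\subseteq C_\lambda$ for the lines and $L_z\subseteq\Sigma$ for the cells of $[\ell]^s$ satisfy
\[
\sum_\lambda|A_\lambda|=M,\qquad\sum_z|L_z|=\ell^s,\qquad c_z\in L_z\ \text{ whenever } c\in A_\lambda \text{ and } z\in\lambda .
\]
Then $|A_\lambda|=1$ for every line and $|L_z|=1$ for every cell.
\end{lem}
\begin{proof}
Put $\eta=2b\log M/\ell$. With $\mu=\lceil\log(sb)\rceil\ge2$, we have $\log\ell\le5+2\mu+\log\mu\le6\mu$. As $M\le\ell^s$ and $2(2s+1)\le5s$, it follows that
\begin{equation}\label{eq:eta}
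(2s+1)\eta\le\frac{5s^2b\log\ell}{\ell}\le\frac{30}{32}<1 .
\end{equation}

Let $u(z)=|L_z|$, and let $a_j(z)=|A_\lambda|$ for the line $\lambda$ through $z$ in direction $j$. Taking expectations over a uniformly random cell, the assumptions give $\E u=1$ and $\sum_j\E a_j=M/\ell^{s-1}=s$. Define
\[
\Delta=\sum_{j=1}^s\E|a_j-1|,\qquad\Gamma=\sum_{j=1}^s\E|a_j-u| .
\]
We bound each of these quantities in terms of the other.

First consider a line $\lambda$. The set $L_z$ contains $\{c_z:c\in A_\lambda\}$ for every $z\in\lambda$. Hence~\ref{c:exp} implies
\[
\frac1\ell\sum_{z\in\lambda}\bigl(|A_\lambda|-u(z)\bigr)_+\le\eta\,\bigl(|A_\lambda|-1\bigr)_+ .
\]
Indeed, the left side vanishes if $|A_\lambda|\le1$, and otherwise $|A_\lambda|\log|A_\lambda|\le2(|A_\lambda|-1)\log M$. Averaging over the lines of each direction gives
\[
\sum_j\E(a_j-u)_+\le\eta\sum_j\E(a_j-1)_+ .
\]
Both $\sum_j\E(a_j-u)$ and $\sum_j\E(a_j-1)$ are zero. So the two sums in the last display equal $\Gamma/2$ and $\Delta/2$, and we obtain
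\begin{equation}\label{eq:local}
\Gamma\le\eta\Delta .
\end{equation}

Next, let $z,z'$ be independent uniform cells, and let $z^{(j)}=(z'_1,\dots,z'_j,z_{j+1},\dots,z_s)$. The cells $z^{(j-1)}$ and $z^{(j)}$ are both uniform. They lie on a common line in direction $j$, so $a_j$ takes the same value on them. Therefore $\E|u(z^{(j-1)})-u(z^{(j)})|\le2\,\E|u-a_j|$. Since $\E u=1$, summing over $j$ gives the Poincar\'e inequality
\begin{equation}\label{eq:global}
\E|u-1|\le\E|u(z)-u(z')|\le2\Gamma .
\end{equation}

By the triangle inequality, \eqref{eq:global} and~\eqref{eq:local},
\[
\Delta\le\Gamma+s\,\E|u-1|\le(2s+1)\Gamma\le(2s+1)\eta\,\Delta .
\]
Now~\eqref{eq:eta} forces $\Delta=0$. Then $\Gamma=0$ by~\eqref{eq:local}, and all of $a_1,\dots,a_s,u$ are identically $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:route}, and define $\Sigma$ and the sets $C_\lambda$ as above. We build an instance of \WImp with two kinds of vertices:
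\begin{itemize}[nosep]
\item a \emph{symbol vertex} $(z,\alpha)$ of weight $M+1$ for each cell $z\in[\ell]^s$ and each $\alpha\in\Sigma$;
\item a \emph{word vertex} $(\lambda,c)$ of weight $1$ for each line $\lambda$ and each $c\in C_\lambda$, with arcs to $(z,c_z)$ for all $z\in\lambda$.
\end{itemize}
The parameter is $k=\ell^s(M+1)+M\le3s\ell^{2s-1}\le\ell^{2s}$.

If the CSP is satisfiable, take $x$ from Lemma~\ref{lem:tensor}. The vertices $(z,x(z))$ and $(\lambda,x|_\lambda)$ form a closed set of weight $k$.

Conversely, let $S$ be a closed set of weight $k$. Its number of word vertices is congruent to $M$ modulo $M+1$, and is therefore at least $M$. Consequently, $S$ has at most $\ell^s$ symbol vertices. Keep exactly $M$ of the word vertices, and add arbitrary symbol vertices until there are exactly $\ell^s$. The resulting closed set defines sets $A_\lambda$ and $L_z$ as in Lemma~\ref{lem:rigid}. So each $L_z$ is a singleton $\{x(z)\}$, and each $A_\lambda$ contains a word, which must be $x|_\lambda$. By Lemma~\ref{lem:tensor}, the CSP is satisfiable.

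Replacing symbol vertices by cycles gives an instance of \Imp with at most $\ell^s(M+1)|\Sigma|+M|\Sigma|^b$ vertices. We have $h,p\le\ell^{O(s)}$, and so
\[
|\Sigma|^b\le p^{bh^s}|\Lambda|^b\le2^{\ell^{O(s^2)}}n^{5sb\lceil m/b^s\rceil}.
\]
All steps take time polynomial in this bound.
\end{proof}

Letting the dimension grow with $m$ gives the following form of the reduction.

\begin{cor}\label{cor:quant}
There are a computable function $f$ and a function $\xi(m)=2^{O(\sqrt{\log m\log\log m})}$ such that a binary CSP with $m\ge16$ constraints and domain size $n$ reduces, in time $f(m)n^{\xi(m)}$, to an instance of \Imp with $k\le m^2\xi(m)$.
\end{cor}
\begin{proof}
Use $s=\lceil\sqrt{\log m/\log\log m}\,\rceil$ and $b=\lceil m^{1/s}\rceil$ in Theorem~\ref{thm:red}. Then $\lceil m/b^s\rceil=1$ and $\ell^{2s}\le m^2(\log m)^{O(s)}$. Both $(\log m)^{O(s)}$ and $sb$ are $2^{O(\sqrt{\log m\log\log m})}$.
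\end{proof}

\subsection{Hardness for $\SAT(\cF)$}

Let $\cF$ represent $\IMPL$, and suppose that $\SAT(\cF)$ can be solved in time $f(k)n^{O(k^{1/2-\eps})}$, where without loss of generality $0<\eps<1/2$. By Theorem~\ref{thm:KM}(b), \Imp has an algorithm of the same form. Its factor depending on $k$ is computable if $f$ is, and is $2^{\poly(k)}$ if $f$ is. Fix the constant $s=\lceil2/\eps\rceil\ge5$. The parameter in Theorem~\ref{thm:red} then satisfies
\begin{equation}\label{eq:save}
k^{1/2-\eps}\le\ell^{s-2s\eps}\le\ell^{s-4}=O(b^{s-3}),
\end{equation}
because $\ell=O(b\log b)$. We use this with two different choices of $b$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}, (a)$\Rightarrow$(b)]
Given a binary CSP with $m\ge2$ constraints, take $b=\lceil m^{1/s}\rceil$. Theorem~\ref{thm:red} produces an instance of size $2^{\poly(m)}n^{O(b)}$ with $k\le\poly(m)$. By~\eqref{eq:save}, we solve it in time $f'(m)n^{O(b^{s-2})}=f'(m)n^{O(m^{1-2/s})}$ for a computable $f'$.
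\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Let $\phi$ be a 3-CNF formula with $N$ clauses, where $N$ is large.

For Part~2, assume that $f(k)=2^{\poly(k)}$. We turn $\phi$ into a binary CSP with one variable for each clause and one for each variable of $\phi$. A clause variable selects a satisfying assignment of its clause, and at most $3N$ constraints check consistency. The domain size is constant. Apply Theorem~\ref{thm:red} with $b=\lceil N^\delta\rceil$, for a constant $0<\delta<1/s$. The resulting instance has size $2^{b^{O(1)}+O(N/b^{s-1})}$. By~\eqref{eq:save}, we decide $\phi$ in time
\[
2^{b^{O(1)}+O(N/b^2)},
\]
where the exponent in $b^{O(1)}$ does not depend on $\delta$. For sufficiently small $\delta$ this is $2^{O(N^{1-2\delta})}$, which contradicts SH.

For Part~3 we use the standard grouping argument (compare~\cite{CHKX}). Split the clauses into $k=\lceil N^\delta\rceil$ groups of size at most $\lceil N/k\rceil$. Create a Boolean variable for each satisfying assignment of each group, so that $n\le k8^{\lceil N/k\rceil}$. Put a $\NAND_2$ constraint on two distinct variables if they belong to the same group or their assignments conflict. A satisfying assignment with $k$ ones exists exactly if $\phi$ is satisfiable. By Theorem~\ref{thm:KM}(b), a $2^{\poly(k)}n^{O(k^{1-\eps})}$-time algorithm for $\SAT(\cF)$, with $0<\eps<1$, would decide $\phi$ in time $2^{k^{O(1)}+O(N/k^\eps)}$. For small $\delta$, this again contradicts SH.
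\end{proof}

\subsection{Proof of Lemma~\ref{lem:code}}\label{sec:code}

We use a univariate multiplicity code. Let $U$ be the space of polynomials over $\F_p$ of degree less than $bh$. For $i\in[\ell]$, let $\pi_i(P)\in\F_p^h$ be the coefficient vector of $P(T)\bmod(T-i)^h$. The points $1,\dots,\ell$ are distinct in $\F_p$. By the Chinese remainder theorem, $(\pi_1,\dots,\pi_b)$ is therefore an isomorphism from $U$ to $(\F_p^h)^b$. Let $\mathrm{Enc}$ be its inverse, followed by $(\pi_1,\dots,\pi_\ell)$. This gives~\ref{c:sys}, and it identifies $C$ with $U$.

To prove~\ref{c:exp}, we pass from subspaces to random variables, and from there to sets.

\begin{lem}[\cite{GK}]\label{lem:design}
Every subspace $W\subseteq U$ of dimension $r\le M$ satisfies $\sum_{i=1}^\ell\dim(W\cap\ker\pi_i)\le2br$.
\end{lem}
\begin{proof}
Assume that $r\ge1$. For a basis $P_1,\dots,P_r$ of $W$, let $Q$ be the Wronskian, that is, the determinant of the matrix of derivatives $P_j^{(e)}$ with $0\le e<r$ and $j\in[r]$. A change of basis multiplies $Q$ by a nonzero scalar, and $\deg Q\le rbh$.

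Take a monic basis with distinct degrees $d_1,\dots,d_r<p$. The coefficient of $T^{\sum_jd_j-\binom r2}$ in $Q$ is the determinant of the falling factorials $d_j(d_j-1)\cdots(d_j-e+1)$. It equals $\prod_{j<j'}(d_{j'}-d_j)$, which is nonzero in $\F_p$. So $Q\ne0$.

For a given $i$, take instead a basis that extends a basis of $W\cap\ker\pi_i$. Then $\dim(W\cap\ker\pi_i)$ columns of the matrix are divisible by $(T-i)^{h-r+1}$, and $h-r+1\ge h/2$. Counting the roots of $Q$ with multiplicity gives $\frac h2\sum_i\dim(W\cap\ker\pi_i)\le rbh$.
\end{proof}

The next statement is a case of the entropic Brascamp--Lieb inequality in the form used in~\cite{BCDZ}. We prove it by a doubling argument in the style of Lieb~\cite{Lieb}.

\begin{lem}\label{lem:entropy}
If a random variable $X$ takes at most $M$ values in $U$, then $\sum_{i=1}^\ell H(X\mid\pi_iX)\le2b\,H(X)$.
\end{lem}
\begin{proof}
The values of $X$ span a subspace $W$ of dimension at most $M$. For a random variable $Y$ with values in $W$, define
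\[
\Phi(Y)=2b\,H(Y)-\sum_iH(Y\mid\pi_iY).
\]
This is a continuous function on the compact set of distributions on $W$. Let $\Phi_0$ be its minimum. It suffices to show that $\Phi_0\ge0$.

Among the minimizers, choose $Y$ with the largest entropy. Let $Y'$ be an independent copy, and put $Z=Y+Y'$. The pairs $(Y,Y')$ and $(Z,Y)$ determine each other, so $2H(Y)=H(Z)+H(Y\mid Z)$. For the same reason, and since $\pi_iZ=\pi_iY+\pi_iY'$,
\begin{align*}
2H(Y\mid\pi_iY)&=H(Z\mid\pi_iY,\pi_iY')+H(Y\mid Z,\pi_iY,\pi_iY')\\
&\le H(Z\mid\pi_iZ)+H(Y\mid Z,\pi_iY).
\end{align*}
Combining these relations gives
\[
2\Phi_0\ge\Phi(Z)+\sum_z\Pr[Z=z]\,\Phi(Y\mid Z=z)\ge\Phi(Z)+\Phi_0 .
\]
So $Z$ is a minimizer too, and $H(Z)\le H(Y)=H(Z\mid Y')$. This means that $Z$ is independent of $Y'$. In other words, $Y+y$ has the same distribution for all $y$ in the support of $Y$.

The differences of elements of the support generate an additive subgroup $W'\subseteq W$, which is a subspace because $p$ is prime. The distribution of $Y$ is supported on one coset of $W'$ and is invariant under translation by $W'$. Hence it is uniform on that coset. By Lemma~\ref{lem:design},
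\[
\Phi_0=\Bigl(2b\dim W'-\sum_i\dim(W'\cap\ker\pi_i)\Bigr)\log p\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of~\ref{c:exp}]
Let $X=(X_1,\dots,X_t)$ be uniform on $A\subseteq U^t$. Conditioned on any value of $X_{<j}=(X_1,\dots,X_{j-1})$, the variable $X_j$ takes at most $M$ values. The chain rule and Lemma~\ref{lem:entropy} give
\[
\sum_iH(X\mid\pi_iX)\le\sum_j\sum_iH(X_j\mid X_{<j},\pi_iX_j)\le2b\sum_jH(X_j\mid X_{<j})=2b\log|A| .
\]
Every positive integer $x$ satisfies $x-1\le\frac x2\log x$. Summing over the nonempty fibers $F$ of $\pi_i$ in $A$, we get
\[
|A|-|\pi_i(A)|=\sum_F(|F|-1)\le\frac12\sum_F|F|\log|F|=\frac{|A|}2\,H(X\mid\pi_iX).
\]
Summing over $i$ proves~\ref{c:exp}, and with it Lemma~\ref{lem:code}.
\end{proof}

\end{document}
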